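\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\area}{\mathsf{area}}
\newcommand{\dinv}{\mathsf{dinv}}
\newcommand{\ZVal}{\mathsf{ZVal}}
\newcommand{\DRise}{\mathsf{DRise}}
\newcommand{\DPeak}{\mathsf{DPeak}}
\newcommand{\DD}{\mathsf{DD}}
\newcommand{\DW}{\mathsf{DW}}
\newcommand{\Ht}{\widetilde{H}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the Schr\"oder case of the generalized Delta conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
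We give a short proof of the formula of D'Adderio, Iraci and Vanden Wyngaerd
for $\langle \Delta_{h_m}\Delta'_{e_{n-k-1}}e_n,e_{n-d}h_d\rangle$ as a sum over
decorated Dyck paths, and of its refinement by the number of steps on the main
diagonal. Both follow from one recursion for a family of power series. The only
facts about Macdonald polynomials that we use are the Cauchy identity,
Macdonald--Koornwinder reciprocity and two classical evaluations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The \emph{generalized} (or \emph{extended}) \emph{Delta conjecture} of Haglund,
Remmel and Wilson \cite{HRW} expresses $\Delta_{h_m}\Delta'_{e_{n-k-1}}e_n$ as a
weighted count of partially labelled Dyck paths with decorated rises. Its
\emph{Schr\"oder case}, obtained by pairing with $e_{n-d}h_d$, is the main
theorem of D'Adderio, Iraci and Vanden Wyngaerd in \cite{DIV}. It contains the
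$q,t$-Catalan theorem of Garsia and Haglund \cite{GH} and the $q,t$-Schr\"oder
theorem of Haglund \cite{Hag04}.

The algebraic part of the proof in \cite{DIV} has two stages. First, a recursion
for certain polynomials is derived from a summation formula of D'Adderio and
Vanden Wyngaerd \cite[Theorem~3.1]{DV}, which has a long proof of its own.
Second, these polynomials are added up, by means of a theorem of Haglund on
$\nabla E_{n,k}$ \cite[Theorem~2.5]{Hag04} and an identity for Pieri
coefficients \cite[Lemma~5.2]{DV}. D'Adderio and Romero \cite{DR} later found
much shorter proofs of identities of this kind. They use Theta operators,
Tesler's identity, the five-term relation of Garsia and Mellit \cite{GM} and
several $q$-binomial lemmas.

The whole conjecture is now a theorem of Blasiak, Haiman, Morse, Pun and
Seelinger \cite{BHMPS}, whose proof goes through the elliptic Hall algebra and
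nonsymmetric Hall--Littlewood polynomials. The Dyck path algebra gives proofs of
the case $m=0$ \cite{DM} and of the related Theta conjecture \cite{BGLQZ}, the
Schr\"oder case of which had been settled in \cite{II}. In another direction,
Baek, Hwang, La and Yang \cite{BHLY} have proved what amounts to the case $k=d=0$
of the theorem of \cite{DIV} by a computation with partial fractions that avoids
Macdonald polynomials.

Here we prove the theorem of \cite{DIV} for all values of the parameters,
together with its refinement, from the four classical identities
\eqref{eq:cauchy}--\eqref{eq:rec} below. None of the results just listed is used.
There are two simplifications, one for each stage. The summation formula is
replaced by Lemma~\ref{lem:key}, which is proved in a few lines by summing
Macdonald--Koornwinder reciprocity over the partitions with one row. The second
stage disappears: the sum that has to be computed is the case $r=1$ of the
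recursion itself. In particular we need no Pieri coefficients, no $E_{n,k}$, no
commutation relations between operators and no $q$-binomial summations.

The remaining ideas come from earlier work. Matching an algebraic recursion with
a combinatorial one is the method of \cite{GH,Hag04}. Our recursion is a
generating function form of \cite[Theorem~3.4]{DIV}, and the passage from the
lemma to the recursion follows the proof given there. The words of
Section~\ref{sec:words} are the area words of the polyominoes of
\cite[Section~5]{DIV} (see also \cite{ADDHL}), and the bijection of
Section~\ref{sec:paths} is the one of \cite[Section~6]{DIV}; we include full
proofs. Summing reciprocity against a Cauchy kernel is also how Baker and
Forrester \cite{BF} and Warnaar \cite{War} obtain Heine transformations for
Macdonald polynomials. The additional results of \cite{DIV} on the bounce
statistic are not discussed.

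\medskip

Section~\ref{sec:statement} contains the combinatorial definitions and the
statement. In Section~\ref{sec:sf} we introduce the series $G_r$ and prove their
recursion. In Section~\ref{sec:words} we deduce that they count decorated words.
In Section~\ref{sec:paths} we translate words into paths and finish the proof.
Section~\ref{sec:open} raises a question about the method.

\section{Statement of the Schr\"oder case}\label{sec:statement}

We identify a Dyck path of size $N\geq 1$ with its \emph{area word}, a sequence
$a_1\cdots a_N$ of nonnegative integers with $a_1=0$ and $a_{i+1}\leq a_i+1$. The
index $i$ stands for the $i$-th vertical step.

\begin{definition}
A step $i\geq 2$ is a \emph{rise} if $a_i=a_{i-1}+1$, and a \emph{valley}
otherwise, that is, when it comes right after a horizontal step. A step $i$ is a
\emph{peak} if $i=N$ or $i+1$ is a valley. A \emph{decorated Dyck path} $D$ is a
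Dyck path with a set $\DRise$ of rises, a set $\DPeak$ of peaks and a set $\ZVal$
of valleys, such that $\DPeak\cap\ZVal=\varnothing$. Their elements are called
\emph{decorated rises}, \emph{decorated peaks} and \emph{zero valleys}.
\end{definition}

Let $\DD(m,n)^{\ast k,\circ d}$ be the set of such paths of size $m+n$ with $m$
zero valleys, $k$ decorated rises and $d$ decorated peaks. Let
$\DD(m,n\backslash r)^{\ast k,\circ d}$ be the subset in which exactly $r$ steps
$i\notin\ZVal$ have $a_i=0$.

\begin{definition}
We set $\area(D)\coloneqq\sum_{i\notin\DRise}a_i$, and we let $\dinv(D)$ be the
number of pairs $i<j$ of one of the following two kinds:
\begin{itemize}
\item $a_i=a_j$, $i\notin\DPeak$ and $j\notin\ZVal$ (\emph{primary});
\item $a_i=a_j+1$, $i\notin\ZVal$ and $j\notin\DPeak$ (\emph{secondary}).
\end{itemize}
\end{definition}

This is the result that we prove; the notation for symmetric functions is
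recalled in the next section.

\begin{theorem}[{\cite[Theorems~3.7 and~4.7]{DIV}}]\label{thm:main}
Let $m\geq 0$, $n>k\geq 0$ and $0\leq d\leq n$. Then
\begin{equation}\label{eq:main}
\sum_{D\in\DD(m,n)^{\ast k,\circ d}}q^{\dinv(D)}t^{\area(D)}
=\langle\Delta_{h_m}\Delta'_{e_{n-k-1}}e_n,\,e_{n-d}h_d\rangle .
\end{equation}
Moreover, for $1\leq r\leq n-k$,
\begin{equation}\label{eq:refined}
\sum_{D\in\DD(m,n\backslash r)^{\ast k,\circ d}}q^{\dinv(D)}t^{\area(D)}
=t^{n-k-r}\left\langle\Delta_{h_{n-k-r}}\Delta_{e_k}
e_{m+n-d}\left[X\frac{1-q^r}{1-q}\right],\,e_mh_{n-d}\right\rangle .
\end{equation}
\end{theorem}

\begin{remark}
The conjecture of \cite{HRW} is phrased with labels, and the dictionary is the
usual one (see \cite[Chapter~6]{HagBook} and \cite[Remark~4.5]{DIV}). Read the
steps by increasing $a_i$, breaking ties by increasing $i$. Give the label $0$ to
the zero valleys, the labels $n,n-1,\dots,n-d+1$ to the decorated peaks, and the
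labels $1,2,\dots,n-d$ to the other steps. These are the labellings selected by
the pairing with $e_{n-d}h_d$.
\end{remark}

\section{Symmetric functions}\label{sec:sf}

\subsection{Notation}

We work with symmetric functions over $\mathbb{Q}(q,t)$, with the Hall scalar
product $\langle\,,\rangle$, and with plethystic notation as in
\cite[Chapter~1]{HagBook}. Inside plethystic brackets the letters
$q,t,x,u,y,v,z,\zeta$ are all treated as variables. We put
\[
M\coloneqq(1-q)(1-t),\qquad [r]_q\coloneqq\frac{1-q^r}{1-q},\qquad
(q;q)_r\coloneqq\prod_{i=1}^r(1-q^i),\qquad
\Omega[X]\coloneqq\sum_{n\geq0}h_n[X].
\]
Thus $\Omega[X+Y]=\Omega[X]\Omega[Y]$ and $\Omega[-X]=\sum_n(-1)^ne_n[X]$.

Let $\Ht_\mu$ be the modified Macdonald polynomial of the partition $\mu$.
Writing $a,l,a',l'$ for the arm, leg, co-arm and co-leg of a cell $c$ of $\mu$,
we set
\[
B_\mu\coloneqq\sum_{c\in\mu}q^{a'}t^{l'},\qquad
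\Pi_\mu\coloneqq\prod_{c\in\mu/(1)}(1-q^{a'}t^{l'}),\qquad
w_\mu\coloneqq\prod_{c\in\mu}(q^{a}-t^{l+1})(t^{l}-q^{a+1}).
\]
Sums over $\mu$ include the empty partition unless stated otherwise, with
$\Ht_\varnothing=w_\varnothing=1$ and $B_\varnothing=0$. We use $\Pi_\mu$ only for
$\mu\neq\varnothing$. The delta operators are given by
$\Delta_f\Ht_\mu=f[B_\mu]\Ht_\mu$ and $\Delta'_f=\Delta_{f[X-1]}$.

Finally, we set $K_{r,s}\coloneqq h_s[(x-u)[r]_q]$ for $r,s\geq0$. This is a
homogeneous polynomial of degree $s$ in $x,u$, and
\begin{equation}\label{eq:K}
\sum_{s\geq0}K_{r,s}z^s=\Omega[z(x-u)[r]_q]
=\prod_{i=0}^{r-1}\frac{1-uzq^i}{1-xzq^i}.
\end{equation}

\subsection{Some basic identities}

We quote four classical facts, for which see \cite[Chapter~2]{HagBook} or
\cite{GHT}. They are the Cauchy identity, two evaluations, and
Macdonald--Koornwinder reciprocity: for all partitions $\lambda,\mu$ and all
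$r\geq0$,
\begin{gather}
\Omega\left[-\frac{XY}{M}\right]
=\sum_\mu\frac{(-1)^{|\mu|}}{w_\mu}\Ht_\mu[X]\Ht_\mu[Y],\label{eq:cauchy}\\
\Ht_{(r)}[X]=(q;q)_r\,h_r\left[\frac{X}{1-q}\right],\label{eq:row}\\
\Ht_\mu[u-x]=\prod_{c\in\mu}(u-xq^{a'}t^{l'}),\label{eq:eval}\\
\Ht_\lambda[u-x]\,\Ht_\mu[u-x+xMB_\lambda]
=\Ht_\mu[u-x]\,\Ht_\lambda[u-x+xMB_\mu].\label{eq:rec}
\end{gather}
The last two are usually written with $u=1$, which is equivalent by homogeneity.
Identity \eqref{eq:rec} is \cite[Theorem~3.3]{GHT}, the plethystic form of
\cite[VI~(6.6)]{Mac}.

Let us record some special cases. If $f$ is homogeneous of degree $n$, then
$f[u-x]=\sum_ju^{n-j}(-x)^j\langle f,e_jh_{n-j}\rangle$. So \eqref{eq:eval} says
that $\langle\Ht_\mu,e_jh_{n-j}\rangle=e_j[B_\mu]$ for $\mu\vdash n$. Together
with \eqref{eq:cauchy} at $Y=M[r]_q$, this gives, for any symmetric function $g$,
\begin{equation}\label{eq:pairing}
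\big\langle\Delta_g\,e_n[X[r]_q],\,e_jh_{n-j}\big\rangle
=\sum_{\mu\vdash n}\frac{\Ht_\mu[M[r]_q]}{w_\mu}\,g[B_\mu]\,e_j[B_\mu].
\end{equation}

In \eqref{eq:rec} put $u=1$, divide by $1-x$ using \eqref{eq:eval}, and then put
$x=1$. The result is
\begin{equation}\label{eq:rec1}
\Pi_\lambda\Ht_\mu[MB_\lambda]=\Pi_\mu\Ht_\lambda[MB_\mu]
\qquad(\lambda,\mu\neq\varnothing).
\end{equation}
For $\lambda=(r)$ we have $B_\lambda=[r]_q$ and $\Pi_\lambda=(q;q)_{r-1}$, so by
\eqref{eq:row}
\begin{equation}\label{eq:rec2}
\Ht_\mu[M[r]_q]=\Pi_\mu(1-q^r)\,h_r[(1-t)B_\mu]
\qquad(\mu\neq\varnothing,\ r\geq0),
\end{equation}
both sides being zero when $r=0$. For $\mu=(s)$ this reads
$(1-q^s)h_s[(1-t)[r]_q]=(1-q^r)h_r[(1-t)[s]_q]$, which also holds trivially when
$s=0$. Replacing the variable $t$ by $u/x$ and multiplying by $x^{r+s}$, we get
\begin{equation}\label{eq:Ksym}
x^r(1-q^s)K_{r,s}=x^s(1-q^r)K_{s,r}\qquad(r,s\geq0).
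\end{equation}

\subsection{The family \texorpdfstring{$G_r$}{G\_r}}

For $r\geq0$ define a power series in $x,u,y,v$ by
\begin{equation}\label{eq:G}
G_r(x,u;y,v)\coloneqq\sum_\mu\frac{(-1)^{|\mu|}}{w_\mu}\,
\Ht_\mu[M[r]_q]\,\Ht_\mu[u-x]\,\Omega[(y-v)B_\mu].
\end{equation}
Only $\mu=\varnothing$ contributes when $r=0$, so $G_0=1$.

The following lemma merges the two factors $\Ht_\mu$ in \eqref{eq:G} into one,
after which the Cauchy identity can be applied. Set
\[
A(z)\coloneqq u-tx-(1-t)z,\qquad
L_r\Big(\sum_{s\geq0}P_sz^s\Big)\coloneqq\sum_{s\geq0}(1-q^s)K_{r,s}P_s,
\]
where the $P_s$ are power series in $x,u$. The linear map $L_r$ preserves the
total degree in $x,u,z$, so it is well defined on power series. Note that
$L_r(1)=0$.

\begin{lemma}\label{lem:key}
For $\mu\neq\varnothing$ and $r\geq0$,
\begin{equation}\label{eq:key}
\Ht_\mu[M[r]_q]\,\Ht_\mu[u-x]=\Pi_\mu\,L_r\big(\Ht_\mu[A(z)]\big).
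\end{equation}
\end{lemma}

\begin{proof}
Write the polynomial $\Ht_\mu[A(z)]$ as $\sum_sP_sz^s$. For $j\geq0$ we have
$A(xq^j)=u-x+xMB_{(j)}$. Hence \eqref{eq:rec} with $\lambda=(j)$ becomes, by
\eqref{eq:row},
\[
h_j\left[\frac{u-x}{1-q}\right]\sum_sP_sx^sq^{js}
=\Ht_\mu[u-x]\;h_j\left[\frac{u-x}{1-q}+x(1-t)B_\mu\right].
\]
Multiply by $\zeta^j$, sum over $j\geq0$, and divide by
$\Omega[\zeta(u-x)/(1-q)]$:
\[
\sum_sP_sx^s\,\Omega[\zeta(x-u)[s]_q]=\Ht_\mu[u-x]\;\Omega[\zeta x(1-t)B_\mu].
\]
The coefficient of $\zeta^r$ is
\[
\sum_sP_sx^sK_{s,r}=x^r\,\Ht_\mu[u-x]\,h_r[(1-t)B_\mu].
\]
Now multiply by $\Pi_\mu(1-q^r)x^{-r}$, and use \eqref{eq:Ksym} on the left and
\eqref{eq:rec2} on the right.
\end{proof}

\begin{theorem}\label{thm:recursion}
For $r\geq0$,
\begin{equation}\label{eq:recursion}
G_r(x,u;y,v)=\sum_{s\geq0}K_{r,s}\,G_s(y,v;tx,u).
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{eq:cauchy},
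\[
\Omega[(y-v)B_\mu]
=\sum_\nu\frac{(-1)^{|\nu|}}{w_\nu}\Ht_\nu[v-y]\,\Ht_\nu[MB_\mu].
\]
Insert this in the left side of \eqref{eq:recursion}, and expand the right side
by \eqref{eq:G} as a sum over $\nu$. We see that it suffices to prove, for each
partition $\nu$,
\begin{equation}\label{eq:nu}
\sum_\mu\frac{(-1)^{|\mu|}}{w_\mu}\Ht_\mu[M[r]_q]\,\Ht_\mu[u-x]\,\Ht_\nu[MB_\mu]
=\Omega[(tx-u)B_\nu]\sum_{s\geq0}K_{r,s}\,\Ht_\nu[M[s]_q].
\end{equation}
For $\nu=\varnothing$ both sides equal $\Omega[(x-u)[r]_q]$, by
\eqref{eq:cauchy} and \eqref{eq:K}. For $\nu\neq\varnothing$ the term
$\mu=\varnothing$ vanishes, and by Lemma~\ref{lem:key} the left side of
\eqref{eq:nu} is
\begin{align*}
&L_r\Big(\sum_{\mu\neq\varnothing}\frac{(-1)^{|\mu|}}{w_\mu}
\Ht_\mu[A(z)]\,\Pi_\mu\Ht_\nu[MB_\mu]\Big)\\
\text{(by \eqref{eq:rec1})}\quad
&=\Pi_\nu\,L_r\Big(\sum_{\mu\neq\varnothing}\frac{(-1)^{|\mu|}}{w_\mu}
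\Ht_\mu[A(z)]\,\Ht_\mu[MB_\nu]\Big)\\
\text{(by \eqref{eq:cauchy} and $L_r(1)=0$)}\quad
&=\Pi_\nu\,L_r\big(\Omega[(tx-u)B_\nu]\,\Omega[z(1-t)B_\nu]\big)\\
&=\Omega[(tx-u)B_\nu]\sum_{s\geq0}K_{r,s}\,\Pi_\nu(1-q^s)\,h_s[(1-t)B_\nu].
\end{align*}
By \eqref{eq:rec2}, this is the right side of \eqref{eq:nu}.
\end{proof}

\section{Decorated words}\label{sec:words}

\begin{definition}
A \emph{decorated word} $W$ is a sequence $b_1\cdots b_N$ of nonnegative
integers, either empty or with $b_1=0$, such that $b_{i+1}\leq b_i+1$, and in
which some of the letters with $b_i=b_{i-1}+1$ carry a star. We let $\dinv(W)$ be
the number of pairs $i<j$ with $b_i=b_j+1$.
\end{definition}

A letter $0$ has weight $1$, and the other letters have the following weights,
where $h\geq0$:
\[
\begin{array}{c|cc}
\text{letter}&\text{without star}&\text{with star}\\\hline
2h+1&t^hx&-u\\
2h+2&t^hy&-v
\end{array}
\]
The weight of $W$ is $q^{\dinv(W)}$ times the product of the weights of its
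letters. Let $\DW_r(x,u;y,v)$ be the sum of the weights of the decorated words
with exactly $r$ zeros.

\begin{theorem}\label{thm:words}
For $r\geq0$ we have $\DW_r(x,u;y,v)=G_r(x,u;y,v)$.
\end{theorem}

\begin{proof}
The condition $G_0=1$ and the recursion \eqref{eq:recursion} determine all the
$G_r$, by induction on the degree in $x,u,y,v$. Indeed the term $s=0$ equals $1$,
and $K_{r,s}$ is homogeneous of positive degree for $s\geq1$. Since $\DW_0=1$,
we only have to check \eqref{eq:recursion} for the $\DW_r$.

Given $W$ with $r$ zeros and $s$ ones, let $W'$ be its subword of zeros and ones,
stars included. Let $W''$ be obtained from $W$ by deleting the zeros, erasing the
stars on the ones, and subtracting $1$ from every letter. In $W$, each maximal
run of letters $\geq2$ comes right after a $1$, and it may be followed by either
a $0$ or a $1$. So $W$ is recovered by inserting after each $1$ of $W'$ the run
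of positive letters that follows the corresponding $0$ of $W''$, raised by $1$.
Here $W'$ can be any decorated word made of $r$ zeros and $s$ ones, and $W''$ any
decorated word with $s$ zeros. Clearly $\dinv(W)=\dinv(W')+\dinv(W'')$.

By the table, the letters $\geq2$ of $W$ have the weights of the corresponding
letters of $W''$, with $(x,u;y,v)$ replaced by $(y,v;tx,u)$. So the words $W''$
contribute $\DW_s(y,v;tx,u)$.

In $W'$, consider the zero that has $i$ zeros to its right, where $0\leq i<r$. It
is followed by a possibly empty run of ones. Each of them adds $i$ to the dinv,
and only the first may have a star. With $z$ marking the ones, this run
contributes
\[
1+\frac{(x-u)zq^i}{1-xzq^i}=\frac{1-uzq^i}{1-xzq^i}.
\]
By \eqref{eq:K}, the words $W'$ contribute $K_{r,s}$, as required.
\end{proof}

\section{Decorated Dyck paths}\label{sec:paths}

\subsection{A statistics preserving bijection}

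Given a decorated Dyck path $D$, replace each step $i$ by a \emph{piece} of one
or two letters:
\[
(2a_i)\ \text{ if } i\in\DPeak,\qquad
(2a_i+1)\ \text{ if } i\in\ZVal,\qquad
(2a_i)\,(2a_i+1)^\ast\ \text{ otherwise}.
\]
If $i\in\DRise$, then $i\notin\ZVal$, and we also put a star on the letter $2a_i$
of its piece. Call the resulting word $W(D)$.

\begin{example}
The path with area word $0\,1\,1\,2\,0$, $\DRise=\{2\}$, $\ZVal=\{3\}$ and
$\DPeak=\{4\}$ gives $0\,1^\ast\mid2^\ast\,3^\ast\mid3\mid4\mid0\,1^\ast$, where
bars separate the pieces. The path and the word both have dinv $2$.
\end{example}

\begin{proposition}\label{prop:paths}
The map $D\mapsto W(D)$ is a bijection from decorated Dyck paths to nonempty
decorated words, and for $r\geq1$
\begin{equation}\label{eq:paths}
\sum_{m,n,k,d}x^{n-k}(-u)^ky^m(-v)^{n-d}
\sum_{D\in\DD(m,n\backslash r)^{\ast k,\circ d}}q^{\dinv(D)}t^{\area(D)}
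=x^r\,G_r(y,v;tx,u).
\end{equation}
\end{proposition}

\begin{proof}
A decorated word splits into pieces in exactly one way: each starred odd letter
is joined to the letter before it, and all other letters stand alone. Now take an
arbitrary nonempty sequence of pieces, and read from it the numbers $a_i$ and the
sets $\DPeak$, $\ZVal$, $\DRise$. We check that it is a decorated word if and
only if these data form a decorated Dyck path.

The first letter is $0$ if and only if $a_1=0$ and $1\notin\ZVal$. The first
letter of piece $i+1$ minus the last letter of piece $i$ is
\[
\delta_i=2(a_{i+1}-a_i)-1+\chi(i\in\DPeak)+\chi(i+1\in\ZVal),
\]
where $\chi$ is $1$ on true statements and $0$ on false ones. So $\delta_i\leq1$
if and only if either $a_{i+1}\leq a_i$, or $a_{i+1}=a_i+1$ with $i\notin\DPeak$
and $i+1\notin\ZVal$. Together these conditions say exactly that $a_1a_2\cdots$
is an area word, that $\DPeak$ consists of peaks, and that $\ZVal$ consists of
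valleys. When they hold and $i+1\notin\ZVal$, we have $\delta_i=1$ if and only if
$i+1$ is a rise. So the even letters that may carry a star are those of the
rises. This proves that the map is bijective.

Piece $i$ contains the letter $2a_i$ if and only if $i\notin\ZVal$, and the letter
$2a_i+1$ if and only if $i\notin\DPeak$. Hence a letter $2h+1$ to the left of a
letter $2h$ is the same thing as a primary pair of $D$, and a letter $2h+2$ to
the left of a letter $2h+1$ is the same thing as a secondary pair. Therefore
$\dinv(W(D))=\dinv(D)$.

If $D\in\DD(m,n\backslash r)^{\ast k,\circ d}$, then $W(D)$ has $r$ zeros. It has
$n-k$ even letters without a star and $k$ with one, and it has $m$ odd letters
without a star and $n-d$ with one. By Theorem~\ref{thm:words}, the series
$x^rG_r(y,v;tx,u)$ counts the words with $r$ zeros by dinv, with the weights
$t^hx$, $-u$, $t^hy$, $-v$ for the letters $2h$, $(2h)^\ast$, $2h+1$,
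$(2h+1)^\ast$ respectively. Piece $i$ has no unstarred letter if $i\in\DRise$,
and exactly one otherwise, so the total exponent of $t$ is $\area(D)$. This gives
\eqref{eq:paths}.
\end{proof}

\subsection{Proof of the main theorem}

We extract the coefficient of $x^{n-k}(-u)^ky^m(-v)^{n-d}$ from
\eqref{eq:paths}, first for a fixed $r$ and then after summing over $r$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:G} and \eqref{eq:eval}, this coefficient in $x^rG_r(y,v;tx,u)$ is
\[
t^{n-k-r}\sum_{\mu\vdash m+n-d}\frac{\Ht_\mu[M[r]_q]}{w_\mu}\,
e_m[B_\mu]\,h_{n-k-r}[B_\mu]\,e_k[B_\mu].
\]
In view of \eqref{eq:pairing}, this proves \eqref{eq:refined}.

Next, $K_{1,s}=(x-u)x^{s-1}$ for $s\geq1$ by \eqref{eq:K}. So the case $r=1$ of
\eqref{eq:recursion} says that
\begin{align*}
\sum_{s\geq1}x^s\,G_s(y,v;tx,u)&=\frac{x}{x-u}\big(G_1(x,u;y,v)-1\big)\\
\text{(by \eqref{eq:G} and \eqref{eq:eval})}\quad
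&=x\sum_{\mu\neq\varnothing}\frac{\Ht_\mu[M]}{w_\mu}\;\Omega[(y-v)B_\mu]
\prod_{c\in\mu/(1)}(xq^{a'}t^{l'}-u).
\end{align*}
By \eqref{eq:paths}, the coefficient on the left is the left side of
\eqref{eq:main}. The coefficient on the right is
\[
\sum_{\mu\vdash n}\frac{\Ht_\mu[M]}{w_\mu}\,
h_m[B_\mu]\,e_{n-d}[B_\mu]\,e_{n-k-1}[B_\mu-1],
\]
which is the right side of \eqref{eq:main}, by \eqref{eq:pairing} with $r=1$.
\end{proof}

\section{Open problems}\label{sec:open}

The argument depends on the fact that pairing with $e_{n-d}h_d$ acts on $\Ht_\mu$
through the eigenvalue $e_{n-d}[B_\mu]$. This is what lets the two pairs of
variables trade places in \eqref{eq:recursion}. We do not know whether $G_r$ has
an extension, still governed by \eqref{eq:cauchy}--\eqref{eq:rec} alone, that
handles the pairing with an arbitrary $h_\lambda$. Such an extension could lead
to a comparably short proof of the full theorem of \cite{BHMPS}.

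\begin{thebibliography}{99}

\bibitem{ADDHL}
J.-C. Aval, M. D'Adderio, M. Dukes, A. Hicks and Y. Le Borgne,
\emph{Statistics on parallelogram polyominoes and a $q,t$-analogue of the
Narayana numbers}, J. Combin. Theory Ser. A \textbf{123} (2014), 271--286.

\bibitem{BHLY}
J. Baek, B.-H. Hwang, J. La and H. Yang,
\emph{An elementary proof of the Garsia--Haiman formula for the $(q,t)$-Catalan
polynomial}, arXiv:2612.06061.

\bibitem{BGLQZ}
H. Bai, F. Gu, Z. Lin, D. Qiu and M. Zhang,
\emph{A proof of the Theta conjecture}, arXiv:2611.12451.

\bibitem{BF}
T. H. Baker and P. J. Forrester,
\emph{Transformation formulae for multivariable basic hypergeometric series},
arXiv:math/9803146.

\bibitem{BHMPS}
J. Blasiak, M. Haiman, J. Morse, A. Pun and G. H. Seelinger,
\emph{A proof of the Extended Delta Conjecture},
Forum Math. Pi \textbf{11} (2023), Paper No. e6.

\bibitem{DIV}
M. D'Adderio, A. Iraci and A. Vanden Wyngaerd,
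\emph{The Schr\"oder case of the generalized Delta conjecture},
European J. Combin. \textbf{81} (2019), 58--83.

\bibitem{DM}
M. D'Adderio and A. Mellit,
\emph{A proof of the compositional Delta conjecture}, arXiv:2011.11467.

\bibitem{DR}
M. D'Adderio and M. Romero,
\emph{New identities for Theta operators}, arXiv:2012.06402.

\bibitem{DV}
M. D'Adderio and A. Vanden Wyngaerd,
\emph{Decorated Dyck paths, the Delta conjecture, and a new $q,t$-square},
arXiv:1709.08736.

\bibitem{GH}
A. M. Garsia and J. Haglund,
\emph{A proof of the $q,t$-Catalan positivity conjecture},
Discrete Math. \textbf{256} (2002), 677--717.

\bibitem{GHT}
A. M. Garsia, M. Haiman and G. Tesler,
\emph{Explicit plethystic formulas for Macdonald $q,t$-Kostka coefficients},
S\'em. Lothar. Combin. \textbf{42} (1999), Art. B42m.

\bibitem{GM}
A. M. Garsia and A. Mellit,
\emph{Five-term relation and Macdonald polynomials},
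J. Combin. Theory Ser. A \textbf{163} (2019), 182--194.

\bibitem{Hag04}
J. Haglund, \emph{A proof of the $q,t$-Schr\"oder conjecture},
Int. Math. Res. Not. (2004), no. 11, 525--560.

\bibitem{HagBook}
J. Haglund, \emph{The $q,t$-Catalan numbers and the space of diagonal harmonics},
University Lecture Series, vol. 41, American Mathematical Society, 2008.

\bibitem{HRW}
J. Haglund, J. B. Remmel and A. T. Wilson, \emph{The Delta conjecture},
Trans. Amer. Math. Soc. \textbf{370} (2018), 4029--4057.

\bibitem{II}
G. Interdonato and A. Iraci, \emph{The Theta conjecture}, arXiv:2609.17744.

\bibitem{Mac}
I. G. Macdonald, \emph{Symmetric functions and Hall polynomials}, second ed.,
Oxford University Press, 1995.

\bibitem{War}
S. O. Warnaar, \emph{The $\mathfrak{sl}_3$ Selberg integral}, arXiv:0901.4176.

\end{thebibliography}

\end{document}
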